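\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\newcommand\Ga{\Gamma}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Cos{\mathrm{Cos}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\GaL{\Gamma\mathrm{L}}
\newcommand\bC{\mathbf{C}}
\newcommand\bO{\mathbf{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cV{\mathcal{V}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\gen[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Non-diagonal product action type]{The parameters of $2$-arc-transitive graphs of non-diagonal product action type}
\author{Claude}
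\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the valencies of the $2$-arc-transitive graphs of non-diagonal product action type: they are exactly the prime powers which are neither primes nor equal to $4$. We also determine which groups occur as vertex-stabilizers in the socle $T^n$, together with their projections to the simple factors. For each possibility we find the least and the greatest value of $n$. The extreme values are attained by infinitely many graphs whose full automorphism groups have the same socle $T^n$. Every finite nonabelian simple group occurs as $T$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Graphs in this paper are simple and undirected and, apart from one tree in Section~\ref{quot}, finite.

Let $\Ga=(V,E)$ be a connected graph. An $s$-arc is a sequence $(\alpha_0,\ldots,\alpha_s)$ of vertices in which consecutive terms are adjacent and $\alpha_{i-1}\ne\alpha_{i+1}$ for $0<i<s$. We call $\Ga$ $(G,s)$-arc-transitive when $G\leqslant\Aut(\Ga)$ has a single orbit on the $s$-arcs. For $X\leqslant\Aut(\Ga)$ and $\alpha\in V$, the stabilizer $X_\alpha$ acts on the neighborhood $\Ga(\alpha)$. We write $X_\alpha^{\Ga(\alpha)}$ for the image of this action and $X_\alpha^{[1]}$ for its kernel. A vertex-transitive group $G$ is transitive on the $2$-arcs precisely when $G_\alpha^{\Ga(\alpha)}$ is $2$-transitive.

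Suppose that $\Ga$ is $(G,2)$-arc-transitive, and put $G^*=\gen{G_\alpha,G_\beta}$ for an edge $\{\alpha,\beta\}$. This subgroup has index $2$ in $G$ if $\Ga$ is bipartite, and equals $G$ otherwise. Praeger \cite{P1,P2} showed that, up to normal covers and some bipartite exceptions, one may take $G^*$ to be quasiprimitive on each of its orbits, of one of the types HA, TW, AS and PA. Our subject is the last of these. We say that $\Ga$ is of PA (\emph{product action}) type with respect to $G$ if the following hold.
\begin{itemize}
\item $G^*$ has a unique minimal normal subgroup $M$, and $M$ is transitive on each $G^*$-orbit.
\item $M=T_1\times\cdots\times T_n$, where $n\geqslant2$ and each $T_i$ is isomorphic to a nonabelian simple group $T$.
\item The projections $\pi_i:M\to T_i$ map $M_\alpha$ onto subgroups $R_i$ with $1\ne R_i<T_i$.
\end{itemize}
The type is \emph{diagonal} if every $\pi_i$ is injective on $M_\alpha$, and \emph{non-diagonal} otherwise.

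The first graphs of PA type are due to Li and Seress \cite{LS}. Their non-diagonal examples have valency $9$ and come from a ternary equidistant code, which Giudici and Swartz \cite{GS} later used for locally $2$-arc-transitive graphs. Stabilizers in normal subgroups of $2$-arc-transitive groups were studied in \cite{LSS,LuSong}. The work closest to ours is that of Lu \cite{Lu}. By \cite[Theorem 1.1]{Lu}, a graph of non-diagonal PA type has valency a prime power $p^k$, and $M_\alpha\cong(\ZZ_p^k\times\ZZ_{m_1}).\ZZ_m$, where $m_1\mid m$ and $m\mid p^d-1$ for a proper divisor $d$ of $k$. Moreover, $n$ is divisible by the primitive prime divisors of $p^k-1$, with separate alternatives for $p^k=2^6$ and for the square of a Mersenne prime. In the other direction, \cite[Theorem 1.2]{Lu} gives examples of valency $q^2$ for the prime powers $q\geqslant3$ such that $q\not\equiv1\pmod 4$ and $q+1$ has at most two prime divisors. These do not cover, for instance, the valencies $8$, $25$ and $27$.

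In this paper we sharpen the necessary conditions to the point where they become sufficient. Call $(p,k,l,m,m_1)$ \emph{admissible} if $p$ is a prime and $k,l,m,m_1$ are positive integers with
\[
l<k,\qquad p^l\ne2,\qquad m_1\mid m,\qquad m\mid p^{(k,l)}-1.
\]
For $j$ coprime to $p$, let $o(j)$ be the multiplicative order of $p$ modulo $j$, with $o(1)=1$. For an admissible tuple, $e=o(m)$ divides $(k,l)$, and we put
\begin{gather*}
\nu=e\prod_{i=0}^{l/e-1}(p^k-p^{ei}),\\
n_0=\frac{p^k-1}{p^{(k,l)}-1},\qquad n_1=\frac{\nu}{m_1},\qquad n_2=\frac{\nu^2}{o(m/m_1)\,m\,m_1}.
\end{gather*}
Our first result is proved in Section~\ref{proof1}.

\begin{theorem}\label{th-1}
Let $\Ga$ be a connected $(G,2)$-arc-transitive graph of non-diagonal {\rm PA} type. Then there is an admissible tuple $(p,k,l,m,m_1)$ for which the following hold.
\begin{itemize}
\item[(1)] $\Ga$ has valency $p^k$, and
\[
M_\alpha\cong(\ZZ_p^k{:}\ZZ_m)\times\ZZ_{m_1},\qquad R_i\cong(\ZZ_p^l{:}\ZZ_m)\times\ZZ_{m_1}.
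\]
Here $\ZZ_m$ acts faithfully as a group of scalars over $\FF_{p^e}$, and $M_\alpha^{[1]}\cong\ZZ_{m_1}$.
\item[(2)] $n$ is a multiple of $n_0$, and $n\leqslant n_2$.
\item[(3)] If $\Ga$ is not bipartite then $n\leqslant n_1$. If in addition $l=1$, then $n$ divides $(p^k-1)/m_1$.
\end{itemize}
\end{theorem}

We call this tuple the \emph{parameters} of $\Ga$ with respect to $G$. The number $n_0$ is divisible by every primitive prime divisor of $p^k-1$. It is $9$, $21$ or $63$ if $p^k=2^6$, and it is $p+1$ if $k=2$. So Theorem~\ref{th-1} contains \cite[Theorem 1.1]{Lu}, and needs no exceptional cases. The next result, proved in Section~\ref{proof2}, shows that every admissible tuple occurs and that all three bounds are attained for each of them.

\begin{theorem}\label{th-2}
Let $(p,k,l,m,m_1)$ be admissible, and let $n$ be a positive integer satisfying one of the following:
\begin{itemize}
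\item[(a)] $n$ is a multiple of $n_0$ and a divisor of $(p^k-1)/m_1$; for example, $n=n_0$;
\item[(b)] $n=n_1$;
\item[(c)] $n=n_2$.
\end{itemize}
Then there are infinitely many connected $(G,2)$-arc-transitive graphs $\Ga$ of non-diagonal {\rm PA} type with these parameters and with $n$ simple factors in $M$. They are non-bipartite for {\rm (a)} and {\rm (b)}, and they are bipartite and $(G,3)$-arc-transitive for {\rm (c)}. Moreover, $M$ is the unique minimal normal subgroup of $\Aut(\Ga)$, so the type, the parameters and $n$ are the same with respect to $\Aut(\Ga)$.
\end{theorem}

For non-bipartite graphs with $l=1$, the two theorems determine all possible values of $n$. In particular, a non-bipartite example of valency $p^2$ with given $m$, $m_1$ and $n$ exists if and only if $p$ is odd, $m_1\mid m\mid p-1$ and $p+1\mid n\mid(p^2-1)/m_1$. For $l\geqslant2$, and for bipartite graphs, we determine the extreme values of $n$ but not all the values between them.

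In Section~\ref{const} we give a construction which produces every non-bipartite graph of non-diagonal PA type. Its simplest instances yield the following result, independently of Theorem~\ref{th-2}.

\begin{theorem}\label{th-3}
\begin{itemize}
\item[(1)] A connected $2$-arc-transitive graph of non-diagonal {\rm PA} type and valency $d$ exists if and only if $d=p^k\ne4$ for a prime $p$ and an integer $k\geqslant2$.
\item[(2)] Every affine $2$-transitive group of such a degree is $G_\alpha^{\Ga(\alpha)}$ for some connected non-bipartite $(G,2)$-arc-transitive graph of non-diagonal {\rm PA} type.
\item[(3)] Every finite nonabelian simple group is the group $T$ for some such graph.
\end{itemize}
\end{theorem}

\section{Two elementary results on graphs and linear groups}

We begin with three standard consequences of connectedness.

\begin{lemma}\label{conn}
Let $\Ga$ be a connected graph with an edge $\{\alpha,\beta\}$, and let $x\in\Aut(\Ga)$ fix $\alpha$ and $\beta$.
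\begin{itemize}
\item[(1)] If $X_1\leqslant\Aut(\Ga)_\alpha$ is transitive on $\Ga(\alpha)$ and $X_2\leqslant\Aut(\Ga)_\beta$ is transitive on $\Ga(\beta)$, then $\gen{X_1,X_2}$ is edge-transitive.
\item[(2)] Suppose that $x$ fixes $\Ga(\gamma)$ point-wise whenever it fixes $\gamma$ and a neighbor of $\gamma$. Then $x=1$.
\item[(3)] If $x$ centralizes an edge-transitive subgroup $X$, then $x=1$.
\end{itemize}
\end{lemma}
\begin{proof}
In (1), the orbit of $\{\alpha,\beta\}$ contains every edge meeting $\{\alpha,\beta\}$. Hence it contains every edge meeting one of its members, and so all edges. Part (2) follows by induction on the distance from $\alpha$. In (3), every vertex is $\alpha^y$ or $\beta^y$ for some $y\in X$, and is therefore fixed by $x$.
\end{proof}

A form of the next lemma, obtained from the list of $2$-transitive groups, is \cite[Lemma 2.3]{LuSong}. The direct proof below also shows that the quaternion alternative allowed there does not arise.

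\begin{lemma}\label{scalar}
Let $P=\FF_p^k$, and let $H\leqslant\GL(P)$ be transitive on the nonzero vectors. Suppose that $S\unlhd H$ leaves invariant a subspace $W$ with $0\ne W\ne P$, and let $m=|S|$. Then the ring $\FF$ generated by $S$ in $\mathrm{End}(P)$ is a field. Consequently $S$ is cyclic, $|\FF|=p^{o(m)}$, $H$ is $\FF$-semilinear, $W$ is an $\FF$-subspace, and $S$ is faithful on $P/W$.
\end{lemma}
\begin{proof}
Some nonzero vector lies in a minimal $S$-submodule. Since $S\unlhd H$ and $H$ is transitive, every nonzero vector does. These submodules are proper because $S$ is reducible.

Suppose that $z\in\FF$ annihilates $v_1\ne0$, and let $P_1$ be the minimal submodule containing $v_1$. Take $v_2\notin P_1$, and let $P_2$ and $P_3$ be the minimal submodules containing $v_2$ and $v_1+v_2$. Then $P_2\ne P_3$, as $v_1\notin P_2$. Hence
\[v_2z=(v_1+v_2)z\in P_2\cap P_3=0.\]
The vectors outside $P_1$ span $P$, so $z=0$. Thus the finite ring $\FF$ has no zero divisors, and it is a field by Wedderburn's theorem. The other assertions follow, since $S\leqslant\FF^*$ generates $\FF$ and $H$ normalizes $\FF$.
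\end{proof}

\section{The proof of Theorem \ref{th-1}}\label{proof1}

In this section $\Ga$ is a connected $(G,2)$-arc-transitive graph of non-diagonal PA type. Fix an arc $(\alpha,\beta)$, and put
\[C=G_{\alpha\beta},\qquad D=M_{\alpha\beta},\qquad N_i=\ker(\pi_i)=\prod_{j\ne i}T_j.\]
The group $M$ is characteristic in $G^*$, and so normal in $G$. Since $G^*=MG_\alpha$ and $M$ is minimal normal in $G^*$, the group $G_\alpha$ permutes the $T_i$ transitively. Hence $G$ is transitive on the pairs $(\gamma,N_i)$ with $\gamma\in V$. In particular, $(N_i)_\gamma\ne1$ for all such pairs.

\begin{lemma}\label{intrans}
Each $(N_i)_\gamma^{\Ga(\gamma)}$ is nontrivial and intransitive.
\end{lemma}
\begin{proof}
If one of these groups is trivial then all are, and Lemma~\ref{conn}(2) gives $(N_i)_\alpha=1$, a contradiction. If one is transitive then all are, and $N_i$ is edge-transitive by Lemma~\ref{conn}(1). Then $M=N_iM_{\{\alpha,\beta\}}$, so $\pi_i(D)$ has index at most $2$ in $T_i$. This forces $R_i=T_i$, again a contradiction.
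\end{proof}

\begin{lemma}\label{local}
The valency of $\Ga$ is a prime power $p^k$. Let $P=\bO_p(M_\alpha)$ and $W_i=P\cap N_i$. Then
\begin{itemize}
\item[(1)] $P\cong\ZZ_p^k$ is regular on $\Ga(\alpha)$, and $|D|$ is coprime to $p$;
\item[(2)] $(N_i)_\alpha=W_i$, and $|P:W_i|=p^l$, where $0<l<k$ and $l$ is independent of $i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\bar P$ be the socle of the $2$-transitive group $G_\alpha^{\Ga(\alpha)}$. By Burnside's theorem \cite[Theorem 4.1B]{DM}, it is either nonabelian simple, or elementary abelian and regular. It is the unique minimal normal subgroup, and it contains its own centralizer.

Put $\bar N_i=(N_i)_\alpha^{\Ga(\alpha)}$ and $\bar W_i=\bar N_i\cap\bar P$. By Lemma~\ref{intrans}, $M_\alpha^{\Ga(\alpha)}\ne1$, so this group contains $\bar P$. Hence $\bar P$ normalizes $\bar N_i$, and
\begin{equation}\label{comm}
[\bar N_i,\bar P]\leqslant\bar W_i.
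\end{equation}
If $\bar W_i=1$, then $\bar N_i$ centralizes $\bar P$, so it lies in $\bar P$ and is trivial. Thus $1\ne\bar W_i\ne\bar P$ by Lemma~\ref{intrans}. As $\bar W_i\unlhd\bar P$, we conclude that $\bar P\cong\ZZ_p^k$ is regular. The action of $C$ on $\bar P$ by conjugation is then equivalent to its action on $\Ga(\alpha)$.

Now $D\unlhd C$ and $D$ normalizes $\bar W_i$. By Lemma~\ref{scalar}, $D^{\Ga(\alpha)}$ has order coprime to $p$ and is faithful on $\bar P/\bar W_i$. Therefore the $p$-elements of $D$ fix $\Ga(\alpha)$ point-wise and, by \eqref{comm}, so do the elements of $(N_i)_{\alpha\beta}$. This holds for every arc. So Lemma~\ref{conn}(2) shows that $p\nmid|D|$ and $(N_i)_{\alpha\beta}=1$ for all $\beta\in\Ga(\alpha)$.

It follows that $(N_i)_\alpha$ is semiregular on $\Ga(\alpha)$. Thus it is a nontrivial normal $p$-subgroup of $M_\alpha$, and it equals $W_i$. Now $1\ne P\unlhd G_\alpha$ and $P\cap D=1$. Hence $P$ is faithful and regular on $\Ga(\alpha)$, with image $\bar P$. Finally, the $W_i$ are conjugate in $G_\alpha$, and they are proper in $P$ by Lemma~\ref{intrans}.
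\end{proof}

Let $P'=\bO_p(M_\beta)$. Then $C$ acts on $P$ and $P'$ as it does on $\Ga(\alpha)$ and $\Ga(\beta)$. Let $S$ be the group induced by $D$ on $P$, and put $m=|S|$ and $m_1=|M_\alpha^{[1]}|$. By Lemma~\ref{scalar}, $S$ is a group of scalars for a field $\FF$ of order $p^e$, where $e=o(m)$. The group $C$ is $\FF$-semilinear on $P$, and the $W_i$ are $\FF$-subspaces. The corresponding statements hold for $P'$.

\begin{lemma}\label{stab}
We have $M=\gen{P,P'}$ and $\bC_C(P)\cap\bC_C(P')=1$. The tuple $(p,k,l,m,m_1)$ is admissible, and Theorem~{\rm\ref{th-1}(1)} holds.
\end{lemma}
\begin{proof}
The group $M_0=\gen{P,P'}$ is edge-transitive by Lemma~\ref{conn}(1). So $\bC_C(P)\cap\bC_C(P')=1$ by Lemma~\ref{conn}(3), and $D$ embeds in $\ZZ_m\times\ZZ_m$. Further, $M=M_0M_{\{\alpha,\beta\}}$, where $M_{\{\alpha,\beta\}}$ is solvable and normalizes $M_0$. Since $M$ is perfect, $M=M_0$.

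Thus $T_i$ is generated by $\pi_i(P)$ and $\pi_i(P')$, both of order $p^l$. Two involutions generate a dihedral group, so $p^l\ne2$. Since $P$ and $P/W_i$ are $\FF$-spaces, $e$ divides $(k,l)$, and hence $m\mid p^{(k,l)}-1$.

The group $M_\alpha^{[1]}=\bC_D(P)$ is faithful on $P'$, so it is cyclic and $m_1\mid m$. Choose $z\in D$ inducing a generator of $S$. As $D$ is abelian of exponent $m$, the element $z$ has order $m$ and $D=\gen z\times M_\alpha^{[1]}$. Therefore $M_\alpha=P{:}D=(P{:}\gen z)\times M_\alpha^{[1]}$. Finally, $R_i\cong M_\alpha/W_i$ by Lemma~\ref{local}(2).
\end{proof}

The next two lemmas complete the proof of Theorem~\ref{th-1}.

\begin{lemma}\label{lower}
$n$ is a multiple of $n_0$.
\end{lemma}
\begin{proof}
The group $C$ permutes the indices $i$, and it is transitive on $P\setminus\{1\}$. So the number $\lambda$ of indices $i$ with $v\in W_i$ is the same for all $v\in P\setminus\{1\}$. Counting the pairs $(v,i)$ gives
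\[n(p^{k-l}-1)=\lambda(p^k-1).\]
Since $(p^k-1,p^{k-l}-1)=p^{(k,l)}-1$, the lemma follows.
\end{proof}

\begin{lemma}\label{upper}
We have $n\leqslant n_2$, and Theorem~{\rm\ref{th-1}(3)} holds.
\end{lemma}
\begin{proof}
Put $W=P\cap N_1$ and $W'=P'\cap N_1$. Let $J_\alpha$ consist of the elements of $C$ which normalize $W$ and centralize $P/W$. Define $J_\beta$ likewise from $P'$ and $W'$, and let $J=J_\alpha\cap J_\beta$.

If $x\in J$, then $\pi_1(v^x)=\pi_1(v)$ for all $v\in P\cup P'$, and hence for all $v\in M$. So $J$ normalizes $N_1$, as does $D$. Since $G_\alpha=PC$, the group $C$ is transitive on the $N_i$. Also $D\cap J=1$ by Lemmas~\ref{scalar} and~\ref{stab}. Therefore
\begin{equation}\label{index}
n\ \text{ divides }\ |C:JD|=\frac{|C:J|}{mm_1}.
\end{equation}

Let $\GaL(P)$ be the group of all $\FF$-semilinear bijections of $P$, and let $J_0$ be its subgroup centralizing $P/W$. Then $J_0$ consists of $\FF$-linear maps. It is the stabilizer of the natural map in the transitive action of $\GL_\FF(P)$ on the $\FF$-linear surjections $P\to P/W$. There are $\nu/e$ such surjections, so
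\begin{equation}\label{nu}
|\GaL(P):J_0|=\nu.
\end{equation}

By Lemma~\ref{stab}, $C$ embeds in $\GaL(P)\times\GaL(P')$. Suppose that $x\in C$ induces the $p^i$-th and the $p^{i'}$-th power maps on the two fields of scalars. The group $D/(M_\alpha^{[1]}M_\beta^{[1]})$ is cyclic of order $m/m_1$, and it is a quotient of both groups of scalars induced by $D$. Computing the action of $x$ on it in two ways gives
\begin{equation}\label{galois}
p^i\equiv p^{i'}\pmod{m/m_1}.
\end{equation}
This condition defines a subgroup of index $o(m/m_1)$ in $\GaL(P)\times\GaL(P')$, which contains all pairs of linear maps. By \eqref{nu}, $|C:J|\leqslant\nu^2/o(m/m_1)$. Now \eqref{index} gives $n\leqslant n_2$.

Assume that $\Ga$ is not bipartite. Then $M$ is arc-transitive, so some $g\in M$ interchanges $\alpha$ and $\beta$. As $g$ normalizes $N_1$, we have $W^g=W'$ and $J_\alpha^g=J_\beta$. Also $[C,g]\leqslant C\cap M=D$, whence $J_\alpha\leqslant J_\beta D$. The group $J_\beta D$ induces a group of order $m$ on $P'/W'$, so $|J_\alpha:J|$ divides $m$. By \eqref{index}, $n\leqslant|C:J_\alpha|/m_1$, and this is at most $n_1$ by \eqref{nu}.

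If moreover $l=1$, then $J_\alpha$ is the stabilizer in $C$ of a nonzero linear form on $P$. A finite linear group has equally many orbits on vectors and on linear forms, so $|C:J_\alpha|=p^k-1$. Then $n$ divides $(p^k-1)/m_1$ by \eqref{index}.
\end{proof}

\section{A construction of simple quotients of free products}\label{quot}

For an elementary abelian group $U$, let $U'$ be a copy of $U$. Let $\tau$ be the automorphism of the free product $U*U'$ which interchanges corresponding elements of the two factors. We regard
\[\cA(U)=\Aut(U)\wr\gen\tau\]
as the group of automorphisms of $U*U'$ permuting $U$ and $U'$, and we write $\cA^+(U)$ for its base group. To prove Theorem~\ref{th-2} we need simple quotients of $U*U'$ with exactly prescribed symmetry.

\begin{theorem}\label{key}
Let $U$ be an elementary abelian group of order at least $3$. Suppose that $Y_0\unlhd Y\leqslant\cA(U)$, that $Y\not\leqslant\cA^+(U)$, and that $Y/Y_0$ is cyclic of order $c$. Then there is an odd integer $N\geqslant3$ such that, for infinitely many primes $r$, there is an epimorphism $\eta:U*U'\to T=\PSL_N(r^c)$ with the following properties.
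\begin{itemize}
\item[(1)] $\eta$ is injective on $U$ and on $U'$.
\item[(2)] The stabilizer of $\ker(\eta)$ in $\cA(U)$ is $Y$.
\item[(3)] An element of $Y$ induces an inner automorphism of $T$ if and only if it lies in $Y_0$.
\end{itemize}
\end{theorem}

We deform a representation with finite image along a cocycle, in the manner of Weil \cite{Weil}, until it becomes Zariski dense, and then reduce modulo a prime. The last step is a well-known source of simple quotients; see for example \cite{LR}. It rests on the strong approximation theorem of Matthews, Vaserstein and Weisfeiler, Nori, and Weisfeiler \cite{MVW,Nori,Weis}, which we use in the form stated in \cite[Theorem 1.1]{Br}.

\begin{theorem}\label{SA}
Let $\mathbf G$ be a connected, simply connected, semisimple algebraic group over $\QQ$, and let $\Delta\leqslant\mathbf G(\QQ)$ be finitely generated and Zariski dense. Then reduction modulo $r$ maps $\Delta$ onto $\mathbf G(\FF_r)$ for all sufficiently large primes $r$.
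\end{theorem}

For the rest of this section, keep the hypotheses of Theorem~\ref{key}, let modules be left modules, and put
\[\Pi=U*U',\qquad\Omega=\Pi{:}\cA(U),\qquad\Lambda=\Pi{:}Y,\qquad Y^+=Y\cap\cA^+(U).\]
The group $\Omega$ acts faithfully on the Bass--Serre tree $\mathcal T$ of $\Pi$, which is regular of valency $|U|$. The subgroup $\Lambda$ is arc-transitive, with vertex-stabilizer $UY^+$ and edge-stabilizer $Y$. Hence, by \cite[I.4]{Serre},
\begin{equation}\label{amalgam}
\Lambda=UY^+*_{Y^+}Y.
\end{equation}

\begin{lemma}\label{psi}
There are a free subgroup $\Phi\leqslant\Pi$ of rank $h>2c$, normal and of finite index in $\Omega$, an odd prime $s>|\Omega:\Phi|$, and an epimorphism $\psi:\Phi\to\ZZ_s$ such that the normalizer of $\ker(\psi)$ in $\Omega$ is $\Phi$.
\end{lemma}
\begin{proof}
The kernel $\Phi_0$ of $\Pi\to U\times U'$ is normal in $\Omega$. It acts freely on $\mathcal T$ with quotient the complete bipartite graph $\mathsf K_{|U|,|U|}$, so it is free of rank $(|U|-1)^2\geqslant4$. Let $\Phi$ be a characteristic subgroup of $\Phi_0$ whose index is finite and so large that its rank $h$ exceeds $2c$.

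The graph $\Sigma=\mathcal T/\Phi$ covers $\mathsf K_{|U|,|U|}$, so it is simple. It is finite, connected and vertex-transitive. The group $Q=\Omega/\Phi$ acts faithfully on $\Sigma$, because a lift of the identity which fixes a vertex of $\mathcal T$ is trivial.

Choose a prime $s>|Q|^2$. The $Q$-module $\mathrm{Hom}(\Phi,\FF_s)$ is dual to the cycle space $H_1(\Sigma,\FF_s)$. Suppose that $x\in Q$ acts on it as a scalar. Then $x$ preserves the edge set of every cycle of $\Sigma$. A connected vertex-transitive graph has edge-connectivity equal to its valency \cite[Lemma 3.3.3]{GR}, which here is at least $3$. So for any two distinct edges there is a cycle containing the first and not the second. Thus $x$ fixes every edge, and $x=1$.

Each nonidentity element of $Q$ therefore has at most $|Q|$ eigenspaces in $\mathrm{Hom}(\Phi,\FF_s)$, all proper. Fewer than $s$ proper subspaces cannot cover a vector space over $\FF_s$. So some $\psi\ne0$ is an eigenvector of no nonidentity element of $Q$, and this $\psi$ has the required property.
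\end{proof}

Let $\zeta$ be a primitive $s$-th root of unity, and let $w\in\Phi$ act on $\cV_\psi=\QQ(\zeta)$ as multiplication by $\zeta^{\psi(w)}$. This is an irreducible $\QQ\Phi$-module. Its conjugates under $\Omega/\Phi$ have distinct kernels, so they are pairwise non-isomorphic. It follows that
\[\cV=\mathrm{Ind}_\Phi^\Lambda\cV_\psi\]
is an irreducible $\QQ\Lambda$-module with endomorphism ring $\QQ(\zeta)$. Its kernel $\Psi$ is a subgroup of finite index in $\Phi$. The number $N=\dim_\QQ\cV+1=(s-1)|\Lambda:\Phi|+1$ is odd. Since $\Phi$ is free of rank $h$, Shapiro's lemma gives
\[\dim_\QQ H^1(\Lambda,\cV)=\dim_\QQ H^1(\Phi,\cV_\psi)=(h-1)(s-1).\]
Thus
\begin{equation}\label{H1}
\dim_{\QQ(\zeta)}H^1(\Lambda,\cV)=h-1\geqslant2c.
\end{equation}

Fix a cyclic extension $K/\QQ$ of degree $c$, and an epimorphism $\phi:\Lambda\to\Gal(K/\QQ)$ with kernel $\Pi Y_0$. Let $\Lambda$ act on $K$ through $\phi$, and trivially on $\QQ$. Its action on $(\cV\oplus\QQ)\otimes_\QQ K=K^N$ is a semilinear representation
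\[\sigma_0:\Lambda\to\GL_N(K){:}\Gal(K/\QQ).\]
The matrix parts are rational and of finite order, so they have determinant $\pm1$.

Through $\sigma_0$, the group $\Lambda$ acts on $\fsl_N(K)$ by conjugation. It preserves the two off-diagonal blocks $\fm_+=\cV\otimes K$ and $\fm_-=\cV^*\otimes K$. Put $\fm=\fm_+\oplus\fm_-$. We have $\cV^*\cong\cV$, since $\Lambda/\Psi$ is finite. As $\Phi$ acts trivially on $K$, we also have $\cV\otimes K\cong\mathrm{Ind}_\Phi^\Lambda(\cV_\psi\otimes K)\cong\cV^c$. Together with a calculation on matrix units, this gives
\begin{equation}\label{m}
\fm\cong\cV^{2c}\ \text{ as $\QQ\Lambda$-modules},\qquad\fm+[\fm,\fm]=\fsl_N(K).
\end{equation}

\begin{lemma}\label{deform}
There are a map $\delta:\Lambda\to\fm$, such that $\delta(\Psi)$ spans $\fm$ over $\QQ$, and homomorphisms $\sigma_a:\Lambda\to\GL_N(K){:}\Gal(K/\QQ)$ for $a\in\QQ$, with the following property. For every $z\in\Lambda$, the element $\sigma_a(z)\sigma_0(z)^{-1}$ lies in $\SL_N(K)$ and is a polynomial in $a$ of the form $1+a\delta(z)+a^2(\cdots)$. On $U$ and on $U'$, the map $\sigma_a$ is conjugate to $\sigma_0$.
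\end{lemma}
\begin{proof}
By \eqref{H1}, there are cocycles $\delta_1,\ldots,\delta_{2c}:\Lambda\to\cV$ whose classes are independent over $\QQ(\zeta)$. By \eqref{m}, they are the components of a cocycle $\delta:\Lambda\to\fm$. The restriction of $\delta$ to $\Psi$ is a $\Lambda$-equivariant homomorphism, so the span of $\delta(\Psi)$ is a submodule of $\fm$.

If this submodule is proper, it is annihilated by a nonzero homomorphism $\fm\to\cV$. Then a nontrivial $\QQ(\zeta)$-combination of the $\delta_i$ vanishes on $\Psi$. That combination is a cocycle of the finite group $\Lambda/\Psi$, and hence a coboundary, contrary to our choice. So $\delta(\Psi)$ spans $\fm$.

Coboundaries vanish on $\Psi$, and $Y$ is finite, so we may assume that $\delta$ vanishes on $Y$. Since $UY^+$ is finite, there is $\xi\in\fm$ with $\delta(z)=\xi-z\cdot\xi$ for all $z\in UY^+$. Then $Y^+$ fixes $\xi$ and its components $\xi_\pm\in\fm_\pm$. As $\xi_\pm^2=0$, the matrix
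\[x_a=(1+a\xi_+)(1+a\xi_-)\]
lies in $\SL_N(K)$, and its inverse is also a polynomial in $a$. It commutes with $\sigma_0(Y^+)$. By \eqref{amalgam}, we may define $\sigma_a$ by
\[\sigma_a(z)=x_a\sigma_0(z)x_a^{-1}\ \ (z\in UY^+),\qquad\sigma_a(y)=\sigma_0(y)\ \ (y\in Y).\]

For $z\in\Lambda$, the element $\sigma_a(z)\sigma_0(z)^{-1}$ is a product of conjugates of $x_a^{\pm1}$ by fixed elements of $\sigma_0(\Lambda)$. So it lies in $\SL_N(K)$ and is a polynomial in $a$ with constant term $1$. Its linear coefficient is a cocycle in $z$ which agrees with $\delta$ on $UY^+$ and on $Y$, and hence on $\Lambda$. The last assertion holds because $U'$ is conjugate to $U$ under $Y$.
\end{proof}

Let $\mathbf G$ be the group obtained from $\SL_N$ by restriction of scalars from $K$ to $\QQ$. It is connected, simply connected and semisimple. We have $\mathbf G(\QQ)=\SL_N(K)$, and the Lie algebra of $\mathbf G$ is $\fsl_N(K)$. For $A\in\GL_N(K)$ put
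\[\theta(A)=\mathrm{Tr}_{K/\QQ}\big(\mathrm{tr}(A)\,\mathrm{tr}(A^{-1})\big).\]

\begin{lemma}\label{dense}
There is $a\in\ZZ$ such that
\begin{itemize}
\item[(1)] $\sigma_a(\Psi)$ is Zariski dense in $\mathbf G$;
\item[(2)] for each $y\in\cA(U)\setminus Y$ there is $w\in\Phi$ with $\theta(\sigma_a(w))\ne\theta(\sigma_a(w^y))$.
\end{itemize}
\end{lemma}
\begin{proof}
We show that $a=s^j$ works for all large $j$.

(1) Choose $w_1,\ldots,w_t\in\Psi$ such that the $\delta(w_i)$ span $\fm$. As $j\to\infty$, Lemma~\ref{deform} gives the $s$-adic limits
\[\sigma_a(w_i)\to1,\qquad a^{-1}\log\sigma_a(w_i)\to\delta(w_i).\]
By \eqref{m}, the $\delta(w_i)$ and their pairwise brackets span $\fsl_N(K)$. Spanning is an open condition. So for large $j$, the elements $\lambda_i=\log\sigma_a(w_i)$ and their pairwise brackets span $\fsl_N(K)\otimes\QQ_s$.

Let $\mathbf H$ be the Zariski closure of $\sigma_a(\Psi)$ in $\mathbf G$. For large $j$, the map $u\mapsto\exp(u\lambda_i)$ is analytic on the ring of $s$-adic integers. It takes values in $\mathbf H(\QQ_s)$ for $u\in\ZZ$, and so for all $u$ by continuity. Differentiating gives $\lambda_i\in\mathrm{Lie}(\mathbf H)\otimes\QQ_s$. Thus $\dim\mathbf H=\dim\mathbf G$, and $\mathbf H=\mathbf G$.

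(2) Let $\chi$ be the character of $\cV\oplus\QQ$, and let $y\in\cA(U)\setminus Y$. Since $y\notin\Lambda$, the restriction of $\cV$ to $\Phi$ and its conjugate by $y$ have no common constituent. Hence $\chi(w)\ne\chi(w^y)$ for some $w\in\Phi$.

Every value of the character of $\cV_\psi$ is $s-1$ or $-1$. So every value of $\chi$ on $\Phi$ is congruent to $1-|\Lambda:\Phi|$ modulo $s$, and this residue is nonzero. As $s$ is odd, $\chi(w)\ne-\chi(w^y)$ as well. Therefore the polynomial $\theta(\sigma_a(w))-\theta(\sigma_a(w^y))$ in $a$ has the nonzero constant term $c\,(\chi(w)^2-\chi(w^y)^2)$. There are finitely many $y$, so only finitely many values of $a$ must be avoided.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Fix $a$ as in Lemma~\ref{dense}. By Chebotarev's theorem, infinitely many primes $r$ are inert in $K$. For such $r$, the residue field $F$ has order $r^c$, and $\Gal(K/\QQ)$ maps isomorphically onto $\Aut(F)$. We discard finitely many of these primes as we proceed.

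Since $\Lambda$ is finitely generated, $\sigma_a$ can be reduced modulo $r$. This gives a homomorphism
\[\bar\sigma:\Lambda\to\mathrm{P}\GaL_N(F)\leqslant\Aut(T),\qquad T=\PSL_N(F).\]
By Theorem~\ref{SA} and Lemma~\ref{dense}(1), $\bar\sigma(\Psi)=T$. All matrix parts have determinant $\pm1$, and $N$ is odd. Hence $\bar\sigma(z)\in T$ if and only if $\phi(z)=1$, that is, $z\in\Pi Y_0$.

Let $\eta$ be the restriction of $\bar\sigma$ to $\Pi$. Then $\eta(\Pi)=T$, the group $Y$ stabilizes $\ker(\eta)$, and (3) holds. For $1\ne u\in U\cup U'$, the matrix $\sigma_a(u)$ is conjugate to $\sigma_0(u)$. The latter is nontrivial and fixes a nonzero vector, so it is not scalar. Thus (1) holds for large $r$.

Suppose that some $y\in\cA(U)\setminus Y$ stabilizes $\ker(\eta)$, and take $w$ as in Lemma~\ref{dense}(2). Then an automorphism of $T$ maps $\eta(w)$ to $\eta(w^y)$. The function
\[A\mapsto\mathrm{Tr}_{F/\FF_r}\big(\mathrm{tr}(A)\,\mathrm{tr}(A^{-1})\big)\]
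is well defined on $T$. It is invariant under conjugation by $\GL_N(F)$, under field automorphisms and under the inverse transpose map, and these generate $\Aut(T)$. Hence $\theta(\sigma_a(w))\equiv\theta(\sigma_a(w^y))\pmod r$. This can happen for only finitely many $r$, and (2) follows.
\end{proof}

\section{A construction of graphs with non-diagonal PA type}\label{const}

Let $H$ be a core-free subgroup of a finite group $G$, and let $g\in G\setminus H$ with $g^2\in H$. The coset graph $\Cos(G,H,g)$ has the right cosets of $H$ as vertices, with $Hx$ adjacent to $Hy$ when $yx^{-1}\in HgH$. The group $G$ acts faithfully and arc-transitively on it, and the graph is connected when $G=\gen{H,g}$. The action of $H$ on the neighbors of the vertex $H$ is its action on the cosets of $H\cap H^g$.

Let $P\cong\ZZ_p^k$, and form $P*P'$ and $\cA(P)$ as in Section~\ref{quot}. Consider pairs $(B,\rho)$ satisfying the following conditions.
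\begin{itemize}
\item[(C1)] $B\leqslant\cA(P)$, and $C=B\cap\cA^+(P)$ has index $2$ in $B$ and is transitive on $P\setminus\{1\}$.
\item[(C2)] $\rho$ is an epimorphism from $P*P'$ onto a finite nonabelian simple group $T$, and its kernel $L$ meets $P$ nontrivially.
\item[(C3)] The stabilizer $B_1$ of $L$ in $B$ is not contained in $C$.
\end{itemize}
Let $L=L_1,\ldots,L_n$ be the images of $L$ under $B$, so that $n=|B:B_1|$. By (C3), $C$ permutes them transitively. A lemma of Hall \cite{Hall} (see \cite[Lemma 4.3A]{DM}) says that distinct normal subgroups with nonabelian simple quotients give a direct product:
\[M:=(P*P')\Big/\bigcap_iL_i\ \cong\ \prod_i(P*P')/L_i\ \cong\ T^n.\]

If $P\leqslant L$, then $P'\leqslant L$ by (C3), which is impossible. So the subgroups $W_i=P\cap L_i$ are proper and nontrivial. By (C1), $n\geqslant2$ and $\bigcap_iW_i=1$. Thus $P$ embeds in $M$, and so does $P'$. Their images generate $M$, which is not a $p$-group. Hence
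\begin{equation}\label{nonnormal}
\text{neither of $P$ and $P'$ normalizes the other in $M$.}
\end{equation}
In particular $P\ne P'$, and $B$ acts faithfully on $M$. Identify $M$ with its group of inner automorphisms, take $g\in B\setminus C$, and put
\[G=MB\leqslant\Aut(M),\qquad H=PC,\qquad\Ga(B,\rho)=\Cos(G,H,g).\]
Spreading one generating configuration of $T$ over the factors of $T^n$ is the method of \cite{LS,GS,Lu}. The embedding of $P$ in $\prod_iP/W_i$ takes the place of the equidistant codes used there.

\begin{theorem}\label{graph}
The graph $\Ga=\Ga(B,\rho)$ is connected, $(G,2)$-arc-transitive, of valency $p^k$ and of non-diagonal {\rm PA} type, and $M$ is the minimal normal subgroup of $G^*$. For the vertices $\alpha=H$ and $\beta=Hg$ we have
\[G_\alpha=P{:}C,\qquad G_{\{\alpha,\beta\}}=B,\qquad M_\alpha=P{:}(C\cap M).\]
The graph is bipartite if and only if $B\cap M\leqslant C$.

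Conversely, every connected $(G,2)$-arc-transitive graph of non-diagonal {\rm PA} type with $\bC_G(M)=1$ arises in this way. In particular, every non-bipartite one does.
\end{theorem}
\begin{proof}
The group $C$ is transitive on the simple factors of $M$, and $\bC_G(M)=1$. So $M$ is the unique minimal normal subgroup of both $G$ and $MC$. By \eqref{nonnormal}, $P'\not\leqslant H$. Hence $M\not\leqslant H$ and $H$ is core-free, and also $H^g=P'C\ne H$.

The subgroup $P\cap C$ is $C$-invariant, and $P\not\leqslant C$ by \eqref{nonnormal}. So $H=P{:}C$, and $H$ is $2$-transitive on the $p^k$ cosets of $C$. In particular $C$ is maximal in $H$, whence $H\cap H^g=C$. Since $\gen{H,g}=G$, the graph is connected, $(G,2)$-arc-transitive and of valency $p^k$, with the stated stabilizers.

We have $G^*=\gen{P,P',C}=MC=MG_\alpha=MG_\beta$, so $M$ is transitive on each $G^*$-orbit. The projection $\pi_i(M_\alpha)$ has the nontrivial abelian normal subgroup $\pi_i(P)$, so it is a proper nontrivial subgroup of $T_i$. As $\pi_i(W_i)=1\ne W_i$, the type is non-diagonal PA. Finally, $\Ga$ is bipartite if and only if $g\notin MC$, that is, $B\cap M\leqslant C$.

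For the converse, use the notation of Section~\ref{proof1} and put $B=G_{\{\alpha,\beta\}}$. Then $G=MB\leqslant\Aut(M)$ and $G_\alpha=PC$. By Lemma~\ref{stab}, there is a $B$-equivariant epimorphism $P*P'\to M$, and $B$ embeds in $\cA(P)$. Let $\rho$ be the composite of this epimorphism with $\pi_1$. Then (C1)--(C3) hold, and the $L_i$ are the preimages of the $N_i$. So the construction returns $M$, $G$, $G_\alpha$ and $\Ga$. If $\Ga$ is not bipartite, then $M$ is the unique minimal normal subgroup of $G=G^*$, and $\bC_G(M)=1$.
\end{proof}

\begin{example}\label{simple}
Let $T=\gen{U,t}$ be a finite nonabelian simple group, where $U\cong\ZZ_p^l$ and $t$ is an involution. Let $k>l$, choose an epimorphism $\pi:P\to U$, and let $H_0\leqslant\Aut(P)$ be transitive on $P\setminus\{1\}$. Put
\[B=\{(x,x)\mid x\in H_0\}\times\gen\tau,\qquad\rho(v)=\pi(v),\quad\rho(v^\tau)=\pi(v)^t\quad(v\in P).\]
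The image $\gen{U,U^t}$ of $\rho$ is normal in $T$, so it equals $T$. The element $\tau$ stabilizes $L$ and acts on $T$ as conjugation by $t$. Hence (C1)--(C3) hold. Being central in $B$, the element $\tau$ induces an inner automorphism on every factor of $M$, so $\tau\in M$. Thus $\Ga(B,\rho)$ is non-bipartite, and $G_\alpha^{\Ga(\alpha)}=P{:}H_0$.

The following choices are available.
\begin{itemize}
\item[(i)] For $p\geqslant5$ and $k\geqslant2$, take $T=\PSL_2(p)$, generated by the images of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
\item[(ii)] For $p=3$ and $k\geqslant2$, take $T=\mathrm A_5$, $U=\gen{(1\,3\,5)}$ and $t=(1\,2)(3\,4)$.
\item[(iii)] For $p=2$ and $k\geqslant3$, take $T=\mathrm A_5$, $U=\gen{(1\,2)(3\,4),(1\,3)(2\,4)}$ and $t=(1\,2)(3\,5)$.
\end{itemize}
For instance, (iii) with $k=3$ and $H_0\cong\ZZ_7$ gives a graph of valency $8$ and order $60^7/8$, with $M=\mathrm A_5^7$.
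\end{example}

\begin{proof}[Proof of Theorem \ref{th-3}]
An admissible tuple has $k\geqslant2$ and $p^k\ne4$, so the condition in (1) is necessary by Theorem~\ref{th-1}. Example~\ref{simple}(i)--(iii) gives (2). It also gives the sufficiency in (1), on taking $H_0=\Aut(P)$.

By a theorem of King \cite[Theorem 1]{King}, every finite nonabelian simple group is generated by an involution and an element of prime order. So Example~\ref{simple}, with $l=1$, gives (3).
\end{proof}

\section{The proof of Theorem \ref{th-2}}\label{proof2}

To control the full automorphism group we use the theorem of Trofimov and Weiss \cite{Tr,Weiss}: \emph{there is a function $f$ such that $|X_\alpha|\leqslant f(d)$ for every finite connected $(X,2)$-arc-transitive graph of valency $d$.}

Let $B$ satisfy (C1). Let $1\ne W<P$ be such that $U=P/W$ has order at least $3$, and put $W'=W^\tau$. The stabilizer $\tilde B$ of $\{W,W'\}$ in $B$ maps naturally to $\cA(U)$. We denote this map by $b\mapsto\bar b$, and its kernel by $J$.

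\begin{lemma}\label{realize}
Suppose that $B_0\unlhd B$ and $B_0J\leqslant B_1\leqslant\tilde B$, where $B_1\not\leqslant C$ and $B_1/B_0J$ is cyclic. Then, for infinitely many simple groups $T$, there is an epimorphism $\rho$ satisfying {\rm (C2)} and {\rm (C3)} such that $\Ga=\Ga(B,\rho)$ has the following properties.
\begin{itemize}
\item[(1)] $n=|B:B_1|$, $W_1=W$ and $B\cap M=B_0$.
\item[(2)] $M\unlhd\Aut(\Ga)$ and $\bC_{\Aut(\Ga)}(M)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{key} with $Y=\bar B_1$ and $Y_0=\bar B_0$, choosing $r$ so large that $|T|>f(p^k)!$. Let $\rho$ be the composite of $P*P'\to U*U'$ with $\eta$. Then $P\cap L=W$ and $P'\cap L=W'$.

An element $b\in B$ stabilizes $L$ if and only if $b\in\tilde B$ and $\bar b\in Y$. Since $J\leqslant B_1$, this means that $b\in B_1$. So (C2) and (C3) hold, and $n=|B:B_1|$. The elements of $B_0$ induce inner automorphisms of $(P*P')/L$. As $B_0\unlhd B$, they do so on every factor of $M$. Thus $B_0\leqslant M$.

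Let $X=\Aut(\Ga)$. Then $|X:G|\leqslant f(p^k)$, so the core $G_0$ of $G$ in $X$ has index at most $f(p^k)!$. Hence $M\cap G_0\ne1$, and so $M\leqslant G_0$. Since $\bC_G(M)=1$, the socle of $G_0$ is $M$. Therefore $M\unlhd X$.

Let $I$ be the group of elements of $X_{\{\alpha,\beta\}}$ which induce inner automorphisms of $M$. Then $B_0\leqslant B\cap M\leqslant I$.

\smallskip
\emph{Claim.} $I=B_0$.
\smallskip

Let $b\in I$. By Lemma~\ref{local}, $P=\bO_p(M_\alpha)$ and $P'=\bO_p(M_\beta)$. So $b$ permutes these two subgroups, and acts on $P*P'$ compatibly with its action on $M$. It normalizes each factor of $M$, so it stabilizes $L$ and $\{W,W'\}$. The resulting element $\bar b\in\cA(U)$ stabilizes $\ker(\eta)$ and induces an inner automorphism of $T$. By Theorem~\ref{key}, $\bar b\in Y_0$.

Multiplying $b$ by an element of $B_0$, we may assume that $\bar b=1$. Then $b$ fixes $\alpha$ and $\beta$, and centralizes $P/W$ and $P'/W'$. The group $I\cap X_{\alpha\beta}$ is normal in $X_{\alpha\beta}$, and it normalizes $W$ and $W'$. So Lemma~\ref{scalar} shows that $b$ centralizes $P$ and $P'$, and hence $M$. By Lemma~\ref{conn}(3), $b=1$. This proves the claim.

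\smallskip
The claim gives $B\cap M=B_0$. Since $M$ is edge-transitive, any $z\in\bC_X(M)$ can be written as $z=xb$ with $x\in M$ and $b\in X_{\{\alpha,\beta\}}$. Then $b\in I\leqslant M$. So $z$ lies in the center of $M$, and $z=1$.
\end{proof}

In this situation, put $D=C\cap B_0$. By Theorem~\ref{graph}, the parameters of $\Ga$ are given by
\begin{equation}\label{param}
p^k=|P|,\qquad p^l=|P:W|,\qquad m=|D:\bC_D(P)|,\qquad m_1=|\bC_D(P)|.
\end{equation}
The graph is bipartite if and only if $B_0\leqslant C$. By Lemma~\ref{realize}(2), $M$ is the unique minimal normal subgroup of every group between $G^*$ and $\Aut(\Ga)$. In particular, distinct groups $T$ give non-isomorphic graphs. So it remains to choose $W$, $B$, $B_0$ and $B_1$.

\begin{proof}[Proof of Theorem \ref{th-2}]
Let $(p,k,l,m,m_1)$ be admissible, and put $q=p^{(k,l)}$. Let $P$ be the additive group of $\FF_{p^k}$, and let $W$ be an $\FF_q$-subspace of index $p^l$. Then $W\ne0$ and $|P:W|\geqslant3$. We identify each element of $\FF_{p^k}^*$ with the multiplication it induces on $P$.

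\smallskip
\emph{Case} (a). Put $t=(p^k-1)/n$, so that $m_1\mid t$ and $t\mid q-1$. We work one prime at a time. Let $r$ be a prime divisor of $p^k-1$. For $j\mid p^k-1$, let $Z_j$ be the Sylow $r$-subgroup of the subgroup of order $j$ in $\FF_{p^k}^*$, and write $Z=Z_{p^k-1}$.

If $Z_m\leqslant Z_t$, define
\begin{align*}
C(r)&=\{(x,y)\in Z\times Z\mid xy^{-1}\in Z_{m_1}\},\\
C_1(r)&=C(r)\cap(Z_t\times Z_t),\\
D(r)&=C(r)\cap(Z_m\times Z_m).
\end{align*}
Otherwise $Z_{m_1}\leqslant Z_t<Z_m$, and we define
\begin{align*}
C(r)&=\{(x,y)\in Z\times Z\mid xy^{-1}\in Z_m\},\\
C_1(r)&=\{(x,y)\in Z_m\times Z_m\mid xy\in Z_t\},\\
D(r)&=\{(x,y)\in Z_m\times Z_m\mid xy\in Z_{m_1}\}.
\end{align*}
In both cases the three groups are $\tau$-invariant, $D(r)\leqslant C_1(r)\leqslant C(r)$, and the following hold.
\begin{itemize}
\item The first projection maps $C(r)$ onto $Z$. It maps $D(r)$ onto $Z_m$ with kernel $1\times Z_{m_1}$.
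\item $|C(r):C_1(r)|=|Z:Z_t|$, and $C_1(r)\leqslant\FF_q^*\times\FF_q^*$.
\item $C_1(r)/D(r)$ is cyclic, being $Z_t/Z_m$ in the first case and $Z_t/Z_{m_1}$ in the second.
\item $[C(r),\tau]\leqslant D(r)$. Indeed, the commutators have the form $(z,z^{-1})$, with $z\in Z_{m_1}$ in the first case and $z\in Z_m$ in the second.
\end{itemize}

Let $C$, $C_1$ and $D$ be the direct products of these groups over all $r$, and put
\[B=C\gen\tau,\qquad B_1=C_1\gen\tau,\qquad B_0=D\gen\tau.\]
Then (C1) holds, $B_0\unlhd B$, $B_1\leqslant\tilde B$, and $B_1/B_0$ is cyclic. Also $J=1$, since $x-1$ is invertible on $P$ for $1\ne x\in\FF_{p^k}^*$. As $|B:B_1|=(p^k-1)/t=n$, Lemma~\ref{realize} and \eqref{param} give the required non-bipartite graphs.

\smallskip
For the other two cases, regard $P$ as a vector space over $\FF=\FF_{p^e}\subseteq\FF_q$. Let $\GaL(P)$ and $J_0$ be as in \eqref{nu}. Let $S_1\leqslant S$ be the subgroups of $\FF^*$ of orders $m_1$ and $m$, and put
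\[D=\{(x,y)\in S\times S\mid xy\in S_1\}.\]
This group has order $mm_1$ and induces $S$ on $P$. It normalizes $W$ and $W'$, and it meets $J_0\times J_0$ trivially.

\smallskip
\emph{Case} (b). Let
\[C=\{(x,zx)\mid x\in\GaL(P),\ z\in S\},\qquad B=C\gen\tau,\qquad B_0=D\gen\tau.\]
Since $S\unlhd\GaL(P)$, the set $C$ is a $\tau$-invariant group, and (C1) holds. The two components of an element of $C$ induce the same automorphism of $\FF$, so $D\unlhd B$. Further, $[C,\tau]\leqslant\{(z,z^{-1})\mid z\in S\}\leqslant D$. Hence $B_0\unlhd B$.

We have $J=\{(x,x)\mid x\in J_0\}$. Put $B_1=B_0J$. By \eqref{nu},
\[|B:B_1|=|C:DJ|=\frac{m\nu}{mm_1}=n_1.\]
Lemma~\ref{realize} and \eqref{param} again give the required non-bipartite graphs.

\smallskip
\emph{Case} (c). Let $C$ be the subgroup of $\GaL(P)\times\GaL(P)$ defined by \eqref{galois}. It consists of the pairs whose components induce the same automorphism of $S/S_1$, and it has index $o(m/m_1)$. Put $B=C\gen\tau$. Then (C1) holds, $D\unlhd B$ and $J=J_0\times J_0$.

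Take $B_0=D$ and $B_1=DJ\gen\tau$. Then $B_1/B_0J$ has order $2$, and
\[|B:B_1|=|C:DJ|=\frac{\nu^2}{o(m/m_1)\,m\,m_1}=n_2.\]
Lemma~\ref{realize} and \eqref{param} give graphs with the required parameters, and they are bipartite because $B_0\leqslant C$.

Finally, $C=G_{\alpha\beta}$ contains $\GL_\FF(P)\times\GL_\FF(P)$. So it is transitive on the pairs $(\gamma,\gamma')$ with $\gamma\in\Ga(\alpha)\setminus\{\beta\}$ and $\gamma'\in\Ga(\beta)\setminus\{\alpha\}$. As $G$ is arc-transitive, it is transitive on the $3$-arcs.
\end{proof}

\end{document}
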